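\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\deq}{\mathrel{\mathop:}=}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathsf{#1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FV}{\alg{F}_{\V}}
\newcommand{\FW}{\alg{F}_{\W}}
\newcommand{\Cm}[1]{\mathbf{Cm}\,#1}
\newcommand{\Ac}{\alg{Ac}}
\newcommand{\tp}{\mathrm{tp}}
\def\ra{\rightarrow}
\def\up#1{{#1}\mathord{\uparrow}}
\def\dw#1{{#1}\mathord{\downarrow}}
\def\pw{\mathscr{P}}
\def\op{\bigstar}
\def\sm{\smallsetminus}

\title[Growth of free Hilbert algebras]{The growth of free algebras in
varieties of Hilbert algebras and Brouwerian semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

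\begin{document}

\begin{abstract}
Kowalski and S{\l}omczy\'nska described the finitely generated free algebras in
varieties of Hilbert algebras and Brouwerian semilattices, with or without zero,
in terms of the subdirectly irreducible members of the variety. We determine how
large these free algebras can be. Up to the usual equivalence of growth
functions, we characterise the functions $\log\log|\FV(n)|$ completely, with no
assumption on the variety $\V$. There is a gap between $n^2$ and $2^n$, and
every such function is comparable with $2^{2^n}$. Conversely, every
nondecreasing function above $2^n$ which is comparable with $2^{2^n}$ and bounded
by a tower of fixed height occurs. For faster growth there is exactly one further
restriction. Below the gap, Brouwerian semilattices have two growth types and
Hilbert algebras have continuum many.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

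The varieties $\var{Hi}$ of Hilbert algebras and $\var{Br}$ of Brouwerian
semilattices are locally finite, and so are their expansions by zero,
$\var{Ho}$ and $\var{Bo}$. Their free algebras were investigated by
Diego~\cite{Die66}, Urquhart~\cite{Urq74}, K\"ohler~\cite{Koh81}, and Renardel de
Lavalette, Hendriks and de Jongh~\cite{RHJ12}, among others. Free algebras in
subvarieties of $\var{Hi}$ were considered by Guzm\'an and Lynch~\cite{GL92}, and
Berman and Blok~\cite{BB06} counted their elements in the variety generated by
pure Hilbert algebras.

Recently, Kowalski and S{\l}omczy\'nska~\cite{KS26} treated all subvarieties
uniformly. For $\V\subseteq\var{Hi}$, their main theorem represents
$\FV(n)$ as the union of the power sets of $n$ antichains in a finite poset,
and there are analogues in the other three signatures. The poset is built by a
recursion which asks, at each step, whether a certain subdirectly irreducible
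algebra belongs to $\V$. So the theorem does not tell us how large the outcome
is. The \emph{free spectrum} $n\mapsto|\FV(n)|$ is computed in~\cite{KS26} for one
variety, that of linear Hilbert algebras. Here we find the possible growth rates
of free spectra over all varieties.

\subsection{Outline of the article}
Logarithms are to base $2$. We put $\exp_0(x)\deq x$ and
$\exp_{k+1}(x)\deq 2^{\exp_k(x)}$. Already Boolean algebras have a doubly
exponential free spectrum, so for a nontrivial variety $\V$ we consider
$$
\lambda_\V(n)\deq\log\log|\FV(n)|.
$$
As is usual for growth functions, we write $f\lesssim g$ if there is a positive
integer $C$ with $f(n)\leq Cg(Cn)$ for all large $n$, and $f\approx g$ if
$f\lesssim g\lesssim f$. A function $f$ is \emph{almost decreasing} if there is a
$C$ with $f(m)\leq Cf(n)$ whenever $m\geq n$. The \emph{tower height} of $g$ is
the function
$$
t_g(n)\deq\min\{k\geq 1: g(n)\leq\exp_k(n)\}.
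$$

\begin{theorem}\label{thm:main}
Let $g\colon\{1,2,\dots\}\to[1,\infty)$ be nondecreasing, and let $\mathcal{K}$
be $\var{Hi}$ or $\var{Ho}$. There is a nontrivial variety
$\V\subseteq\mathcal{K}$ with $\lambda_\V\approx g$ if and only if one of the
following holds:
\begin{enumerate}[label={\textup{(G\arabic*)}}]
\item $g\approx n$;
\item $n\log n\lesssim g\lesssim n^{2-\varepsilon}$ for some $\varepsilon>0$, and
$g(n)/n^2$ is almost decreasing;
\item $g\approx n^2$;
\item $2^n\lesssim g\lesssim 2^{2^n}$;
\item $2^{2^n}\lesssim g$, and $t_g(n)/n$ is almost decreasing.
\end{enumerate}
If $\mathcal{K}$ is $\var{Br}$ or $\var{Bo}$, the same is true with
\textup{(G2)} and \textup{(G3)} replaced by the single condition
$g\approx n\log n$.
\end{theorem}

Note that (G4) requires no regularity of $g$, and that the second condition in
(G5) is automatic if $g\leq\exp_k$ for a fixed $k$. In form, the theorem
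resembles the characterisation of growth functions of associative algebras by Bell
and Zelmanov~\cite{BZ21}.

In Section~\ref{sec:models} we use the main theorem of~\cite{KS26} to reduce the
problem to counting posets covered by $n$ antichains. A variety is \emph{narrow}
if these antichains have bounded size, and \emph{wide} otherwise. Narrow varieties
account for (G1)--(G3), and are dealt with in Section~\ref{sec:narrow}. They behave
like hereditary classes of graphs, and we borrow the relevant ideas from there.
The use of a projection inequality follows Bollob\'as and Thomason~\cite{BT95}.
The jump below $n^2$ is the one found for graphs by Alon, Balogh, Bollob\'as and
Morris~\cite{ABBM11} (see~\cite{BGP99} for posets). The use of locally sparse
graphs to obtain irregular growth follows Balogh, Bollob\'as and
Weinreich~\cite{BBW01}.

Most of the work concerns wide varieties. In Section~\ref{sec:wide} we show that
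they satisfy (G4) or (G5). In Section~\ref{sec:constr} we construct varieties
with prescribed growth and complete the proof. Section~\ref{sec:examples}
contains examples.

\section{Preliminaries}\label{sec:prelim}

We write $[n]$ for $\{1,\dots,n\}$. In a poset, $\up{X}$ and $\dw{X}$ are the upset
and the downset generated by $X$, and a \emph{successor} of $p$ is any $q>p$.
Constants hidden in $O$ and $\Theta$ may depend on the variety, on $g$, and on the
parameters $w$ and $\varepsilon$ below.

\begin{lemma}\label{lem:invariant}
Among nondecreasing functions with values in $[1,\infty)$, each of
\textup{(G1)--(G5)} is invariant under $\approx$.
\end{lemma}

\begin{proof}
If $f\approx g$, then $f(\lfloor n/C\rfloor)/C\leq g(n)\leq Cf(Cn)$ for some $C$
and all large $n$. If $f(n)/n^2$ is almost decreasing, this gives $g=\Theta(f)$.
The same inequalities give
$t_f(\lfloor n/C\rfloor)-O(1)\leq t_g(n)\leq t_f(Cn)+O(1)$. Tower heights are at
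least $1$, so if $t_f(n)/n$ is almost decreasing, then $t_g=\Theta(t_f)$. The rest
is clear.
\end{proof}

Our algebraic notation follows~\cite{KS26}. Hilbert algebras are the
$\{\ra,1\}$-subreducts of Heyting algebras. They form a locally finite, congruence
distributive variety, and their congruences are determined by the classes of $1$,
called filters. For a Hilbert algebra $\alg{A}$, the algebra $\alg{A}^\oplus$
arises by calling the old top element $\op$ and adding a new top $1$. In it we have
$x\ra\op\in\{1,\op\}$ and $\op\ra x\in\{1,x\}$. The poset of completely
meet-irreducible congruences of $\alg{A}$ is $\Cm{\alg{A}}$. An element $a\neq 1$
is \emph{irreducible} if $b\ra a\in\{1,a\}$ for all $b$.

The antichains of a finite poset $P$ form a Hilbert algebra $\Ac(P)$, with
$1=\emptyset$ and $C\ra B=B\sm\dw{C}$. It is the reduct of a finite Brouwerian
semilattice $\alg{Acm}(P)$. If $P'$ is a subposet of $P$, then
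$\Ac(P')\leq\Ac(P)$. For a variety $\W$ in any of our four signatures, let $\W^-$
be the variety of Hilbert algebras generated by the $\{\ra,1\}$-reducts of its
members. We need the following results, which are contained in Theorems~3.1, 5.1,
5.6, 5.7 and 6.4--6.6 of~\cite{KS26}.

\begin{theorem}[\cite{KS26}]\label{thm:KS}
\leavevmode
\begin{enumerate}
\item The subdirectly irreducible Hilbert algebras are the algebras
$\alg{A}^\oplus$. The set $A^\oplus\sm\{\op\}$ is a subuniverse. The subalgebra
on it and the quotient of $\alg{A}^\oplus$ by its monolith are both isomorphic to
$\alg{A}$.
\item For a finite $\alg{A}\in\var{Hi}$, the map
$S(a)\deq\{\mu\in\Cm{\alg{A}}: a/\mu=\op\}$ embeds $\alg{A}$ into
$\Ac(\Cm{\alg{A}})$. It maps the irreducible elements onto the singletons.
\item If $\V\subseteq\var{Hi}$ and $x_1,\dots,x_n$ freely generate $\FV(n)$,
then the image of\/ $\FV(n)$ under $S$ is $\bigcup_{i=1}^n\pw(S(x_i))$.
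\item If $\W\subseteq\var{Br}$, then
$\FW(n)\cong\alg{Acm}(\Cm{\alg{F}_{\W^-}(n)})$.
\end{enumerate}
\end{theorem}

We also use two facts from combinatorics. The \emph{trace} of a set $X$ on $B$ is
$X\cap B$, and a family \emph{shatters} $B$ if every subset of $B$ is the trace of
a member. The Sauer--Shelah Lemma~\cite{Sau72,She72} implies that a family of
subsets of an $m$-element set, shattering no set with more than $d$ elements, has
at most $(m+1)^d$ members. Shearer's inequality~\cite{CGFS86} states that if
$\mathcal{F}$ is a finite set of functions on a finite set $I$, and each element
of $I$ lies in at least $k$ of the sets $I_1,\dots,I_r\subseteq I$, then
$|\mathcal{F}|^k\leq\prod_j|\mathcal{F}_j|$, where $\mathcal{F}_j$ is the set of
restrictions to $I_j$.

\section{Models}\label{sec:models}

\begin{defn}
An \emph{$n$-model} is a finite, possibly empty, poset $Q$ together with
antichains $C_1,\dots,C_n$ whose union is $Q$. We write $\alg{H}(Q)$ for the
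subalgebra of $\Ac(Q)$ generated by $C_1,\dots,C_n$. For $p\in Q$ we put
$D(p)\deq\{i:p\in C_i\}$, and we define the \emph{type} of $p$ recursively by
$$
\tp(p)\deq\bigl(D(p),\{\tp(q):q>p\}\bigr).
$$
The model is \emph{reduced} if distinct points have distinct types.
\end{defn}

Types are a variant of the bisimulation types familiar from Kripke semantics.
Any $n$ antichains of a finite poset $P$ \emph{form} an $n$-model $Q$ on their
union, and $\alg{H}(Q)$ is the subalgebra they generate in $\Ac(P)$.

\begin{lemma}\label{lem:generation}
The nonempty members of $\alg{H}(Q)$ are precisely the nonempty unions of type
classes that are contained in some $C_i$.
\end{lemma}

\begin{proof}
If $E$ is a union of type classes, then so is $\dw{E}$. Hence the sets in
question, with $\emptyset$, form a subalgebra containing the generators.

For the converse, let $\mathcal{B}_i$ consist of the members of $\alg{H}(Q)$
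contained in $C_i$. It is a field of subsets of $C_i$, since $B\ra B'=B'\sm B$ for
$B,B'\subseteq C_i$. For any $E$ in $\alg{H}(Q)$, it contains $C_i\cap\dw{E}$ and
$C_i\cap\dw{(C_i\ra E)}$. The latter is the set of points of $C_i$ having a
successor in $E$, and the difference of the two sets is $C_i\cap E$.

It suffices to show that $\mathcal{B}_i$ separates any $p,p'\in C_i$ of different
types. We use induction on $|\up{p}|+|\up{p'}|$, for all $i$ at once. If
$D(p)\neq D(p')$, then some $C_i\cap C_j$ separates them. Otherwise we may assume
that some $q>p$ has a type which no successor of $p'$ has. Let $q\in C_j$. By the
inductive hypothesis, and by taking an intersection, we find
$E\in\mathcal{B}_j$ containing $q$ and no successor of $p'$. Then $p$ has a
successor in $E$ and $p'$ has none.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $\alg{A}\in\var{Hi}$ be generated by $a_1,\dots,a_n$. Up to isomorphism, there
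is exactly one reduced $n$-model $Q$ such that $a_i\mapsto C_i$ extends to an
isomorphism $\alg{A}\cong\alg{H}(Q)$. Its poset is $\Cm{\alg{A}}$. If
$\alg{A}=\alg{H}(Q')$ for a model $Q'$, then $|Q|$ is the number of types in $Q'$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:KS}(2), the antichains $S(a_i)$ generate all singletons of
$\Cm{\alg{A}}$. So they cover $\Cm{\alg{A}}$, and by Lemma~\ref{lem:generation}
they form a reduced model. By the same lemma, the irreducible elements of any
$\alg{H}(Q')$ are the type classes, which proves the last claim. In a reduced
model, then, the points are recovered as the irreducible elements. Moreover,
$p\leq q$ if and only if $\{q\}\ra\{p\}=\emptyset$, and $p\in C_i$ if and only if
$C_i\ra\{p\}=\emptyset$ and $\{p\}\ra C_i\neq C_i$. Uniqueness follows.
\end{proof}

Compare~\cite[Lemma~2.4]{KS26b} for the uniqueness part. The reduced model of
$\alg{H}(Q')$ with its distinguished generators will be called the
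\emph{reduction} of $Q'$.

\subsection{Varieties of Hilbert algebras}
Fix a nontrivial variety $\V\subseteq\var{Hi}$. A model $Q$ is \emph{admissible} if
it is reduced and $\alg{H}(Q)^\oplus\in\V$. Let $a(n)$ be the number of admissible
$n$-models up to isomorphism, let $N(n)$ be the largest size of one, and put
$$
\gamma(n)\deq n+\log a(n).
$$
These functions are nondecreasing, since we can append an empty antichain to a
model. The empty model is admissible, so $a(n)\geq 1$.

\begin{lemma}\label{lem:submodel}
Let $Q$ be admissible, and let each of $E_1,\dots,E_m$ be a subset of some $C_i$.
Then the model formed by $E_1,\dots,E_m$ has an admissible reduction. In
particular, it has at most $N(m)$ types.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:generation} the sets $E_j$ belong to $\alg{H}(Q)$, and
$\alg{B}\leq\alg{A}$ implies $\alg{B}^\oplus\leq\alg{A}^\oplus$.
\end{proof}

For $n\geq 1$ there are at most $(b+1)2^{b^2+nb}\leq 2^{(b+n)^2}$ non-isomorphic
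$n$-models with at most $b$ points. On the other hand, in an admissible $n$-model
of size $N(n)$ some $C_i$ has at least $N(n)/n$ points. Types do not change on
passing to an upset, so the upsets $\up{B}$, for $B\subseteq C_i$, are pairwise
non-isomorphic admissible models. Therefore
\begin{equation}\label{eq:aN}
N(n)/n\leq\log a(n)\leq(N(n)+n)^2.
\end{equation}

The next result carries the inclusion--exclusion argument of
\cite[Section~8]{KS26} over to an arbitrary variety.

\begin{theorem}\label{thm:formula}
Let $s(m)\deq\sum_{j=0}^m\binom{m}{j}a(j)$. For every $n\geq 1$,
$$
|\FV(n)|=\sum_{m=0}^{n-1}(-1)^{n-1-m}\binom{n}{m}2^{s(m)}.
$$
Moreover, $\lambda_\V\approx\gamma$.
\end{theorem}

\begin{proof}
Let $m<n$. The members of $S(x_{m+1})\cap\dots\cap S(x_n)$ correspond to
isomorphism classes of algebras $\alg{A}^\oplus\in\V$ equipped with a generating
$n$-tuple whose last $n-m$ entries are $\op$. A tuple containing $\op$ generates
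$\alg{A}^\oplus$ if and only if its entries different from $\op$ generate the
subalgebra on $A^\oplus\sm\{\op\}$. Choosing the positions of these $j$ entries
and applying Lemma~\ref{lem:reduction}, we find that the intersection has $s(m)$
members. The formula now follows from Theorem~\ref{thm:KS}(3) by symmetry and
inclusion--exclusion.

We also get $2^{s(n-1)}\leq|\FV(n)|\leq n2^{s(n-1)}$. Since
$\max\{2^m,a(m)\}\leq s(m)\leq 2^ma(m)$, this yields
$\gamma(n-1)/2\leq\lambda_\V(n)\leq\gamma(n-1)+1$.
\end{proof}

\subsection{Adding meets and zero}

\begin{lemma}\label{lem:signature}
If $\W$ is a nontrivial subvariety of\/ $\var{Ho}$, $\var{Br}$ or $\var{Bo}$, then
$\lambda_\W\approx\lambda_{\W^-}$.
\end{lemma}

\begin{proof}
If $0$ is in the signature, let $\W'$ be generated by the zero-free reducts of the
members of $\W$. Treating $0$ as an additional generator, we get
$|\alg{F}_{\W'}(n)|\leq|\FW(n)|\leq|\alg{F}_{\W'}(n+1)|$. So it remains to consider
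$\W\subseteq\var{Br}$. Let $\V=\W^-$. The sets $S(x_i)$ cover $\Cm{\FV(n)}$, so
Theorem~\ref{thm:KS} gives
$|\FV(n)|\leq|\FW(n)|\leq 2^{n|S(x_1)|}\leq|\FV(n)|^n$. Hence
$\lambda_\V(n)\leq\lambda_\W(n)\leq\lambda_\V(n)+\log n$, and
$\lambda_\V\gtrsim n$.
\end{proof}

\section{Narrow varieties}\label{sec:narrow}

We call $\V$ \emph{narrow} if there is a $w$ such that $|C_i|\leq w$ for every
admissible model and every $i$. Otherwise $\V$ is \emph{wide}.

Let $\mathcal{P}$ be the class of underlying posets of admissible models, and let
$\pi(n)$ be the number of partial orders on $[n]$ that belong to $\mathcal{P}$. By
Lemma~\ref{lem:submodel}, any list of singletons in a member of $\mathcal{P}$
forms an admissible model. In particular, $\mathcal{P}$ is closed under subposets.

\begin{lemma}\label{lem:narrow}
If the members of $\mathcal{P}$ have bounded size, then $\gamma\approx n$. If they
do not, and $\V$ is narrow, then $\gamma\approx f$, where
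$f(n)\deq n\log(2n)+\max_{m\leq n}\log\pi(m)$.
\end{lemma}

\begin{proof}
In the first case $a(n)\leq 2^{O(n)}$. In the second, take an $n$-element member
of $\mathcal{P}$, list its singletons, and append $n$ arbitrary singletons. This
shows that $a(2n)\geq n^n$. We also have
$\pi(n)\leq a(n)\leq\sum_{m\leq wn}\pi(m)(m+1)^{wn}$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:narrow}
If $\V$ is narrow, then $\gamma$ satisfies \textup{(G1)}, \textup{(G2)} or
\textup{(G3)}. If in addition $\V=\W^-$ for a subvariety $\W$ of\/ $\var{Br}$ or
$\var{Bo}$, then $\gamma\approx n$ or $\gamma\approx n\log n$.
\end{theorem}

\begin{proof}
We may assume that the second case of Lemma~\ref{lem:narrow} holds. View an order
on $[n+1]$ as a function on unordered pairs. Each pair lies in $n-1$ of the
$n$-element subsets, so $\pi(n+1)^{n-1}\leq\pi(n)^{n+1}$ by Shearer's inequality.
Thus $\log\pi(n)/\binom{n}{2}$ is nonincreasing for $n\geq 2$, and $f(n)/n^2$ is
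almost decreasing.

Suppose that for each $n$ the principal upsets of some member of $\mathcal{P}$
shatter an $n$-element set $B$. There are at least $2^n-n$ points outside $B$ whose
upsets have distinct traces on $B$. Listing $B$ and then $n$ of these points, we get
$\pi(2n)\geq(2^n-2n)^n$. As $\pi(n)\leq 2^{n^2}$, we have (G3).

Otherwise there is a $d\geq 1$ such that no set with more than $d$ elements is ever
shattered. Put $b=\lceil n^{1/(d+1)}\rceil$ and divide $[n]$ into $\lceil
n/b\rceil$ parts of size at most $b$. An order on $[n]$ is determined by the traces
of its principal upsets on the parts. On each part at most $(b+1)^d$ traces occur.
We can list them in $2^{b(b+1)^d}=2^{O(n)}$ ways, and assign them to the $n$ points
in $(b+1)^{dn}$ ways. So $\log\pi(n)=O(n^{2-1/(d+1)}\log n)$, and we have (G2).

Finally, let $\V=\W^-$. After forgetting zero we may assume
$\W\subseteq\var{Br}$. Let $Q$ be an admissible $n$-model, and let $Q_\bot$ be $Q$
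with a new least element. Then $Q_\bot\cong\Cm{(\alg{H}(Q)^\oplus)}$, and this
poset embeds into $\Cm{\FV(n+1)}$. By Theorem~\ref{thm:KS}(4) we get
$\Ac(Q)^\oplus\cong\Ac(Q_\bot)\in\V$. Hence any antichain of $Q$, together with its
singletons, forms an admissible model, and so it has at most $w$ points. The set
of successors of a point is determined by its minimal elements, so
$\pi(n)\leq(n+1)^{wn}$ and $f\approx n\log n$.
\end{proof}

\section{Wide varieties}\label{sec:wide}

Let $Q$ be a reduced $n$-model. For $p\in Q$ put $R(p)\deq\bigcup_{q>p}D(q)$. The
sets $D(p)$ and $R(p)$ are disjoint, because the $C_i$ are antichains. The nonempty
fibres of the map $p\mapsto(D(p),R(p))$ will be called \emph{blocks}. There are at
most $3^n$ of them. The \emph{label} of a block $U$ is $\ell(U)\deq\min D(U)$, so
that $U\subseteq C_{\ell(U)}$. Put
$$
U\sqsubset V\iff D(V)\cup R(V)\subseteq R(U).
$$
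This is a strict partial order, and $U\sqsubset V$ implies $\ell(U)\neq\ell(V)$. So
a chain of blocks has at most $n$ members. If a point of $U$ has a successor in
$V$, then $U\sqsubset V$.

\subsection{Fans}

\begin{defn}
Let $w\geq 2$. A \emph{$w$-fan} in a model consists of points $p_1,\dots,p_w$ of
some $C_i$ and $w$-element subsets $B_1,\dots,B_w$ of some $C_j$, such that for
$q\in B_b$ we have $p_a<q$ if and only if $a=b$.
\end{defn}

\begin{lemma}\label{lem:fans}
If admissible models contain $w$-fans for all $w$, then $N(n+2)\geq 2^{2^n}$ for
all $n$.
\end{lemma}

\begin{proof}
Take a $w$-fan with $w=2^{2^n}$, and let $\mathcal{E}_1,\dots,\mathcal{E}_w$ be all
the families of subsets of $[n]$. For each $a$ choose distinct points
$q_{a,J}\in B_a$, where $J\in\mathcal{E}_a$. Consider the model formed by the set
of all $p_a$, the set of all $q_{a,J}$, and the sets $\{q_{a,J}:k\in J\}$ for
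$k\in[n]$. In it, the type of $p_a$ determines $\mathcal{E}_a$. Now apply
Lemma~\ref{lem:submodel}.
\end{proof}

For the rest of this subsection $Q$ is a reduced $n$-model without $w$-fans, and
$c\deq w^2$. We will show that $\log|Q|\leq 2^{O(n)}$.

\begin{lemma}\label{lem:VC}
Let $T\subseteq C_i$ and $X\subseteq C_j$, and let $\varphi$ be any map defined on
$X$. As $p$ ranges over $T$, there are at most $(1+|\varphi(X)|)^c$ different sets
$\{\varphi(q):q\in X,\ q>p\}$.
\end{lemma}

\begin{proof}
Otherwise these sets shatter a set of $w^2$ values. Divide it into $w$ groups of
$w$ values, and choose $p_a\in T$ whose set has the $a$-th group as its trace. Let
$B_a\subseteq X$ consist of one successor of $p_a$ for each value in that group.
This is a $w$-fan.
\end{proof}

Iterating Lemma~\ref{lem:VC} along all sequences of distinct labels gives only
$\log|Q|\leq 2^{O(n\log n)}$, which does not match Lemma~\ref{lem:fans}. We will see
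that only exponentially many sequences matter.

For $T\subseteq Q$ and a block $V$, let $T^V$ be the set of points of $V$ that are
successors of points of $T$. Call $V$ \emph{heavy over} $T$ if a single point of
$T$ has at least $w$ successors in $V$. A \emph{route} is a chain of blocks
$$
V_0\sqsubseteq U_1\sqsubset V_1\sqsubseteq U_2\sqsubset\dots
\sqsubseteq U_r\sqsubset V_r\qquad(r\geq 0)
$$
such that, with $T_0\deq V_0$ and $T_s\deq T_{s-1}^{V_s}$, the block $V_s$ is heavy
over $T_{s-1}$ for $1\leq s\leq r$. We call $T_r$ the \emph{end} of the route. The
\emph{word} of the route lists the labels of its distinct blocks in order, with the
labels of $V_0,\dots,V_r$ \emph{marked}. No letter is repeated in a word, and no two
unmarked letters are adjacent.

\begin{lemma}\label{lem:words}
There are at most $2^{O(n)}$ words of routes.
\end{lemma}

\begin{proof}
Fix the set $Y$ of letters used and the set $Z\subseteq Y$ of marked letters; there
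are at most $3^n$ choices. Let $\mathcal{F}$ be the set of words with these data,
viewed as linear orders on $Y$. We claim the following.
\begin{itemize}
\item[($\dagger$)] There are no $i,j\in Z$ and
$\sigma_1,\dots,\sigma_w\in\mathcal{F}$ such that $i$ precedes $j$ in each
$\sigma_a$ and, whenever $a\neq b$, some letter precedes $i$ in $\sigma_a$ and
follows $j$ in $\sigma_b$.
\end{itemize}
Suppose otherwise. Choose a route for each $\sigma_a$, and let $I_a$ and $J_a$ be
its blocks labelled $i$ and $j$. In any route, each point of $T_s$ lies above or
equals a point of $V_{s'}$, for every $s'\leq s$. As $i$ and $j$ are marked,
heaviness gives a point $p_a\in I_a$ with a set $B_a\subseteq J_a$ of $w$
successors. If $p_a<q\in B_b$ with $a\neq b$, then $I_a\sqsubset J_b$. The letter
provided for $a,b$ then labels two blocks $U,V$ with
$U\sqsubset I_a\sqsubset J_b\sqsubset V$, which is impossible. So we have a
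$w$-fan, and this contradiction proves ($\dagger$).

We will delete the letters one at a time, the unmarked ones first. Write
$\mathcal{F}_{Y'}$ for the set of restrictions of members of $\mathcal{F}$ to $Y'$.
Let $Y'\subseteq Y$ be nonempty, with $Z\subseteq Y'$ or $Y'\subseteq Z$. Then no two
unmarked letters are adjacent in a member $\sigma$ of $\mathcal{F}_{Y'}$. For
$x\in Y'$ let $d(\sigma,x)$ be the number of members of $\mathcal{F}_{Y'}$ agreeing
with $\sigma$ on $Y'\sm\{x\}$. Each of them arises by moving $x$ into one of the
$|Y'|+1$ gaps of $\sigma$, and in at most seven of them $x$ jumps over fewer than
four letters.

Fix a gap and one of its two sides. Suppose that $w$ different letters from that
side can each be moved into the gap, jumping over at least four letters, so as to
produce a member of $\mathcal{F}_{Y'}$. Among the four letters nearest to the gap
on that side there are two marked ones, say $i$ before $j$. The $w$ orders
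produced, extended to members of $\mathcal{F}$, then contradict ($\dagger$). Hence
$$
\sum_{x\in Y'}d(\sigma,x)\leq 7|Y'|+2(w-1)(|Y'|+1)\leq\kappa|Y'|,
\qquad\text{where }\kappa\deq 4w+3.
$$
For any nonempty $X\subseteq Y'$, the Cauchy--Schwarz inequality now gives
$$
\sum_{x\in X}|\mathcal{F}_{Y'\sm\{x\}}|
=\sum_{\sigma\in\mathcal{F}_{Y'}}\sum_{x\in X}\frac{1}{d(\sigma,x)}
\geq|\mathcal{F}_{Y'}|\,\frac{|X|^2}{\kappa|Y'|}.
$$
So deleting a suitable $x\in X$ decreases the number of orders by a factor of at
most $\kappa|Y'|/|X|$. Take $X=Y'\sm Z$ as long as this set is nonempty, and $X=Y'$
afterwards. With $k=|Y\sm Z|$ we obtain
$|\mathcal{F}|\leq\kappa^nn^k/k!\leq(3\kappa)^n$.
\end{proof}

\begin{theorem}\label{thm:no-fans}
A reduced $n$-model without $w$-fans has at most $\exp_2(O(n))$ points.
\end{theorem}

\begin{proof}
For a word $\sigma$, let $\beta(\sigma)$ be the maximum of $\log(1+|T|)$ over the
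ends $T$ of routes with word $\sigma$, and $0$ if there is no such route. A
\emph{child} of $\sigma$ is obtained by appending either a marked letter, or an
unmarked letter and then a marked one. We claim that
\begin{equation}\label{eq:recursion}
\beta(\sigma)\leq 2^{O(n)}+c^2\sum_{\sigma'\text{ a child of }\sigma}\beta(\sigma').
\end{equation}
Words of routes have at most $n$ letters, so iterating~\eqref{eq:recursion} and using
Lemma~\ref{lem:words} we get $\beta(\sigma)\leq 2^{O(n)}$ for all $\sigma$. Every
block is the end of a route with $r=0$, so the theorem will follow.

To prove~\eqref{eq:recursion}, take a route with word $\sigma$, last block $V$ and
end $T$. Call a block \emph{heavy} if it is heavy over $T$, and \emph{light}
otherwise; $V$ itself is light. For $p\in T$ let $\Gamma(p)$ be the set of points
of $\up{p}$ that lie in light blocks. Then $|\Gamma(p)|\leq w3^n$. For any point $q$
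let $\varphi(q)$ be the set of its successors in heavy blocks. Let $X_i$ be the set
of points of $\bigcup_{p\in T}\Gamma(p)$ whose blocks have label $i$.

By the definition of types, $\tp(p)$, and hence $p$, is determined by the
isomorphism class of the poset $\Gamma(p)$ with each point $q$ decorated by $D(q)$
and $\varphi(q)$. Once the sets $\varphi(\Gamma(p)\cap X_i)$ are given for all
$i\in[n]$, there are at most $2^{O(9^n)}$ such isomorphism classes. For the set
$\varphi(\Gamma(p)\cap X_i)$ there are at most $(1+|\varphi(X_i)|)^c$ possibilities.
If $i\neq\ell(V)$ this is Lemma~\ref{lem:VC}, and if $i=\ell(V)$ it holds because
$\Gamma(p)\cap X_i=\{p\}$. Therefore
\begin{equation}\label{eq:first}
\log(1+|T|)\leq 2^{O(n)}+c\sum_{i=1}^n\log(1+|\varphi(X_i)|).
\end{equation}

Let $\sigma_{ij}$ be the child of $\sigma$ obtained by appending the unmarked letter
$i$, omitted if $i=\ell(V)$, and then the marked letter $j$. Let $U$ be a block
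meeting $X_i$, so that $V\sqsubseteq U$. Let $X_{U,j}$ be the union of the sets
$T^{V'}$ over all heavy blocks $V'\sqsupset U$ with label $j$. For each such $V'$,
appending $U,V'$ to our route gives a route with word $\sigma_{ij}$ and end
$T^{V'}$. Hence $1+|X_{U,j}|\leq 3^n2^{\beta(\sigma_{ij})}$. For $q\in U\cap X_i$,
the set $\varphi(q)$ consists of the successors of $q$ in $\bigcup_jX_{U,j}$. So
Lemma~\ref{lem:VC}, applied to the identity maps on the sets $X_{U,j}$, gives
$|\varphi(U\cap X_i)|\leq\prod_j(3^n2^{\beta(\sigma_{ij})})^c$. Summing over $U$, we
obtain
$$
\log(1+|\varphi(X_i)|)\leq O(n^2)+c\sum_{j=1}^n\beta(\sigma_{ij}).
$$
The words $\sigma_{ij}$ are distinct, so substituting this into~\eqref{eq:first}
proves~\eqref{eq:recursion}.
\end{proof}

\subsection{Towers}
Next we show that a very large admissible model forces the existence of large
admissible models with fewer antichains.

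\begin{theorem}\label{thm:tower}
For every nontrivial $\V\subseteq\var{Hi}$, the function $t_N(n)/n$ is almost
decreasing.
\end{theorem}

\begin{proof}
It suffices to compare the values at $n$ and $m$ for $2\leq n\leq m$. Let $Q$ be an
admissible $m$-model with $N(m)$ points. By the trace of a point we mean the trace
of its set of successors. Write $z(T)\deq\log\log\log|T|$, and call a subset $T$ of
a block \emph{large} if $|T|\geq\exp_3(m+2)$. If no block is large, then
$t_N(m)=O(1)$ and we are done.

Let $T$ be large, and put $y=\log\log|T|\geq 2^{m+2}\geq 8m$. As $Q$ is reduced,
the points of $T$ have distinct sets of successors. Let $B$ be a minimal set on
which they have distinct traces. For each $b\in B$, two of these traces differ
only at $b$. So for every $E\subseteq B$ the traces on $E$ span the vector space
$\mathbb{F}_2^E$, and in particular there are at least $|E|$ of them. We pass from
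$T$ to a set $T'\subseteq B$ in one of two ways.

If the traces shatter a subset of $B$ with at least $2^{y/2}$ points, let $T'$ be a
largest intersection of that subset with a block. We call this an
\emph{exponential step}. Here $|T'|\geq 2^{y/2}4^{-m}\geq 2^{y/4}$, so
$z(T')\geq\log(z(T)-2)\geq\log z(T)-2$.

Otherwise let $T'$ be a largest intersection of $B$ with a block. We call this a
\emph{linear step}. The Sauer--Shelah Lemma gives $\log(|B|+1)\geq 2^{y/2}$. So
$\log|T'|\geq 2^{y/2}-2m\geq 2^{y/4}$, and $z(T')\geq z(T)-2$.

In both cases $|T'|\geq m$, and the block of $T'$ is strictly above the block of
$T$. Start from a largest block $T_0$ and make steps until a set $T_r$ is reached
which is not large. Then $r<m$. Let $e$ be the number of exponential steps, and put
$\zeta_s=z(T_s)+2s$. At a linear step $\zeta_{s+1}\geq\zeta_s$, and at an
exponential step $\zeta_{s+1}\geq\log z(T_s)+2s\geq\log\zeta_s$. Since
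$\zeta_r\leq 3m$, we get $N(m)\leq 3^m\exp_{e+3}(3m)$, and so
\begin{equation}\label{eq:e}
t_N(m)\leq e+O(1).
\end{equation}

Put $n'=\lfloor n/2\rfloor$. Divide the steps into at most $4m/n$ runs, each of at
most $n'$ consecutive steps. Some run, leading from $T_a$ to $T_b$, contains
$k\geq en/(4m)$ exponential steps. Choose $E_b\subseteq T_b$ with $n'$ points. For
$s=b-1,\dots,a$ choose a set $E_s\subseteq T_s$ of points with distinct traces on
$E_{s+1}$, so that $|E_s|=|E_{s+1}|$ if the step from $T_s$ is linear, and
$|E_s|=2^{|E_{s+1}|}$ if it is exponential.

Consider the model formed by $E_a,\dots,E_{b-1}$ and the singletons of $E_b$. By
downward induction on $s$, each point of $E_s$ is the only point of its type in
this model. So Lemma~\ref{lem:submodel} gives $N(n)\geq|E_a|=\exp_k(n')$. As
$n\leq\exp_2(n')$, we obtain $k\leq t_N(n)+2\leq 3t_N(n)$. Together
with~\eqref{eq:e} this gives $t_N(m)\leq 12(m/n)t_N(n)+O(1)$, as required.
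\end{proof}

\begin{theorem}\label{thm:wide}
If $\V$ is wide, then $\gamma$ satisfies \textup{(G4)} or \textup{(G5)}.
\end{theorem}

\begin{proof}
Take $2^n$ points in some $C_i$ of an admissible model, and $n$ subsets of this set
which separate its points. Lemma~\ref{lem:submodel} gives $N(n+1)\geq 2^n$, so
$\gamma\gtrsim 2^n$ by~\eqref{eq:aN}. If for some $w$ no admissible model contains a
$w$-fan, then $\gamma\lesssim 2^{2^n}$ by Theorem~\ref{thm:no-fans}
and~\eqref{eq:aN}. Otherwise $\gamma\gtrsim 2^{2^n}$ by Lemma~\ref{lem:fans}
and~\eqref{eq:aN}. Finally, \eqref{eq:aN} shows that $|t_\gamma-t_N|$ is bounded, so
$t_\gamma(n)/n$ is almost decreasing by Theorem~\ref{thm:tower}.
\end{proof}

\section{Varieties with prescribed growth}\label{sec:constr}

We begin with two standard lemmas. The endomorphism in the first one goes back to
Prucnal~\cite{Pru72}.

\begin{lemma}\label{lem:Jonsson}
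Let $\mathcal{C}$ be a nonempty class of finite Hilbert algebras, and let $\V$ be
generated by $\{\alg{A}^\oplus:\alg{A}\in\mathcal{C}\}$. A reduced model $Q$ is
admissible if and only if\/ $\alg{H}(Q)$ embeds into a member of $\mathcal{C}$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Let $\alg{H}(Q)^\oplus\in\V$. This algebra is a quotient of a
finite free algebra of $\V$, which embeds into a finite product of the generating
algebras. By J\'onsson's Lemma~\cite{Jon67}, $\alg{H}(Q)^\oplus$ is a quotient of a
subalgebra of $\alg{A}^\oplus$ for some $\alg{A}\in\mathcal{C}$. The quotient of a
Hilbert algebra by a finite filter $\{b_1,\dots,b_k\}$ is isomorphic to the image of
the endomorphism $x\mapsto b_1\ra(\cdots\ra(b_k\ra x)\cdots)$. So
$\alg{H}(Q)^\oplus$ embeds into $\alg{A}^\oplus$. An embedding sends elements strictly
below $\op$ to elements strictly below $\op$, so $\alg{H}(Q)$ embeds into $\alg{A}$ by
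Theorem~\ref{thm:KS}(1).
\end{proof}

\begin{lemma}\label{lem:sparse}
For $0<\varepsilon<1$ there is a $K$ with the following property. If $m$ is large
and $1/m\leq\delta\leq m^{-\varepsilon}$, then there is a bipartite graph with $m$
vertices and at least $\delta m^2/10$ edges, in which any $n$ vertices span at most
$K(n\log(2n)+\delta n^2)$ edges, and at most $Kn$ edges if $n\leq m^{\varepsilon/4}$.
\end{lemma}

\begin{proof}
Divide the vertices into two nearly equal parts, and include each edge between the
parts independently with probability $\delta$. By Chebyshev's inequality there are
enough edges with probability tending to $1$. The probability that some $n$
vertices span at least $k$ edges is at most $m^n(3\delta n^2/k)^k$. Take
$k=\lceil 4/\varepsilon\rceil n$ if $n\leq m^{\varepsilon/4}$. Otherwise take
$k=\lceil 6\delta n^2+2n\log m\rceil$, and note that
$\log m\leq(4/\varepsilon)\log n$. In both cases the probability is at most
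$m^{-n}$, and $\sum_{n\geq 1}m^{-n}$ tends to $0$.
\end{proof}

\subsection{Slow growth}
For a finite poset $P$ let $\alg{U}(P)$ be the subalgebra of $\Ac(P)$ consisting of
$\emptyset$ and the singletons. These are the finite pure Hilbert algebras
of~\cite{BB06}. If $P$ has a greatest element, then $\alg{U}(P)$ has a least one.

\begin{theorem}\label{thm:slow}
If $g$ satisfies \textup{(G1)}, \textup{(G2)} or \textup{(G3)}, then
$\gamma\approx g$ for a variety generated by reducts of members of\/ $\var{Ho}$. If
$g\approx n$ or $g\approx n\log n$, we can use reducts of members of\/ $\var{Bo}$.
\end{theorem}

\begin{proof}
Let $\mathcal{D}$ be a nonempty class of finite posets with greatest elements, and
let $\V$ be generated by the algebras $\alg{U}(P)^\oplus$ with $P\in\mathcal{D}$. By
Lemmas~\ref{lem:reduction} and~\ref{lem:Jonsson}, $\V$ is narrow and $\mathcal{P}$
consists of the subposets of members of $\mathcal{D}$. We apply
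Lemma~\ref{lem:narrow}. The one-element poset gives $\gamma\approx n$, and the class
of chains gives $\gamma\approx n\log n$. In both cases $\alg{U}(P)=\Ac(P)$. The class
of all finite posets with greatest elements gives
$\pi(n)\geq 2^{\lfloor n^2/4\rfloor}$, and so $\gamma\approx n^2$.

Now assume (G2). After decreasing $\varepsilon$, we can apply Lemma~\ref{lem:sparse}
with $\delta=g(m)/m^2$ for each large $m$, obtaining a graph $G_m$. Any set of edges
of $G_m$, directed from the first part to the second, defines a partial order on
the vertices. Let $\mathcal{D}$ consist of all these posets, each with a greatest
element added. Then $\log\pi(m)\geq g(m)/10$ for large $m$.

For the upper bound we count $n$-element subposets. Those coming from any
$m\geq n^{4/\varepsilon}$ have at most $(K+1)n$ comparable pairs, so together they
give $2^{O(n\log n)}$ orders on $[n]$. Each $m$ with $n-1\leq m<n^{4/\varepsilon}$
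gives at most
$$
(m+1)^n\,2^{K(n\log(2n)+g(m)n^2/m^2)}\leq 2^{O(g(n))}
$$
orders, because $g$ is nondecreasing and $g(m)/m^2$ is almost decreasing. Hence
$\log\pi=\Theta(g)$, and $\gamma\approx g$.
\end{proof}

\subsection{Fast growth}
For each $m$ we will build posets that carry about $2^{g(m)}$ models with $O(m)$
antichains, but whose size cannot be detected with far fewer antichains. This will
let us prescribe the growth at different scales independently.

A \emph{layered poset} is a disjoint union of sets $L_0,\dots,L_r$, where each
$L_{s+1}$ is a family of subsets of $L_s$. The successors of $p\in L_{s+1}$ are the
members of $p$ and all points of $L_0\cup\dots\cup L_{s-1}$. Every antichain lies in
two consecutive layers. Given a bound $M$, we use three ways of passing from $L_s$
to $L_{s+1}$:
\begin{itemize}
\item in a \emph{copy step} we take the complements of the singletons;
\item in a \emph{graph step} we take the complements of the edges of a graph on
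$L_s$;
\item in a \emph{power step} we take any $\min\{M,2^{|L_s|}\}$ subsets of $L_s$.
\end{itemize}

\begin{theorem}\label{thm:fast}
If $g$ satisfies \textup{(G4)} or \textup{(G5)}, then $\gamma\approx g$ for a
variety generated by reducts of members of\/ $\var{Bo}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:invariant} we may replace $g$ by $\max\{g,4^n\}$, so assume
$g(n)\geq 4^n$. For each large $m$ put
$$
M\deq\lceil g(m)^{2/3}\rceil\geq 2^m,\qquad
M'\deq\lceil g(m)/\log g(m)\rceil.
$$
Starting with $|L_0|=2^m$, we first reach a layer of size $M$ in $O(m)$ steps.

In case (G4), we make graph steps as long as $|L_s|<M$. We use a graph with
$\min\{M,\lceil|L_s|^{4/3}\rceil\}$ edges in which any $\nu\leq 2^{m/8}$ vertices span
at most $K\nu$ edges. It is obtained from Lemma~\ref{lem:sparse}, with
$\varepsilon=1/2$ and $\delta=|L_s|^{-1/2}$, by deleting edges. Since
$\log M\leq 2^{O(m)}$, there are $O(m)$ steps.

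In case (G5), let $k=t_g(m)$, so that $k=O(m)$. We make $k$ power steps, each
followed by $\lceil m/k\rceil$ copy steps. The size $M$ is reached because
$M\leq g(m)\leq\exp_k(m)$.

Having fixed these layers, we add a last layer $L_r$ by a graph step with an
arbitrary graph with $M'$ edges. Let $\mathcal{D}_m$ be the set of the resulting
posets. Each $P\in\mathcal{D}_m$ has $M'+O(mM)=O(M')$ points, and so
\begin{equation}\label{eq:sizes}
\log|\mathcal{D}_m|=\log\binom{\binom{M}{2}}{M'}=\Theta(g(m)),
\qquad |P|\log|P|=O(g(m)).
\end{equation}
Let $\V$ be generated by the algebras $\Ac(P)^\oplus$ with
$P\in\bigcup_m\mathcal{D}_m$. They are reducts of members of $\var{Bo}$.

\smallskip\noindent\emph{The lower bound.}
The layers of $P\in\mathcal{D}_m$, together with $m$ fixed subsets of $L_0$ separating
its points, form a model with $O(m)$ antichains. By induction on layers it is
reduced, and so it is admissible. The types in $L_r$ determine the last graph, so
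different $P$ give non-isomorphic models. By~\eqref{eq:sizes} we get
$g\lesssim\gamma$.

\smallskip\noindent\emph{The upper bound.}
Let $C$ be a large integer constant, and let $n$ be large. By
Lemma~\ref{lem:Jonsson}, every admissible $n$-model is the reduction of a model $Q$
formed by $n$ antichains of some $P\in\mathcal{D}_m$. For each $P$ there are at most
$2^{n|P|}$ choices of the antichains, and $n|P|\leq|P|\log|P|+n2^n$. So
by~\eqref{eq:sizes} all $m<Cn$ together contribute at most $2^{O(g(Cn))}$ models.

Assume $m\geq Cn$. We will show that the number $b$ of types in $Q$ satisfies
\begin{equation}\label{eq:b}
(b+n)^2\leq Cg(Cn).
\end{equation}
Then all $m\geq Cn$ together contribute at most $2^{Cg(Cn)}$ models, by the count
preceding~\eqref{eq:aN}, and $\gamma\lesssim g$ follows.

Let $Q_s=Q\cap L_s$, and let $y_s-1$ be the number of types occurring in $Q_s$. Let
$n_s$ be the number of our $n$ antichains that meet $L_s$, and put
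$\alpha_s=2^{n_s+1}$. Since $\sum_sn_s\leq 2n$, at most $2n$ of the sets $Q_s$ are
nonempty, and the product of the corresponding $\alpha_s$ is at most $2^{4n}$.

Consider a maximal run of consecutive nonempty sets $Q_s$. In the first set of the
run all points have the same successors in $Q$, so there $y_s\leq\alpha_s$. Further
on, the type of $p\in Q_{s+1}$ is determined by $D(p)$ and the set of types occurring
in $p\cap Q_s$. If there are $\rho$ such sets of types, then
$y_{s+1}\leq\alpha_{s+1}\rho$. At a power step $\rho\leq 2^{y_s}$. At a copy step at
most one type is missed, so $\rho\leq y_s$. At a graph step, let $Z$ be the set of
points of $Q_s$ whose type occurs at most twice in $Q_s$, so that
$|Z|\leq 2(y_s-1)$. The types missed by the complement of an edge depend only on the
intersection of that edge with $Z$. So $\rho$ is at most $1+|Z|$ plus the number of
edges spanned by $Z$. Hence $\rho\leq 2y_s^2$ at any graph step, and
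$\rho\leq(2K+2)y_s$ at the sparse steps of case (G4), provided $2y_s\leq 2^{m/8}$.

We now find a number $Y\geq 2^{4n}$ such that $y_s\leq Y$ for all $s<r$ and
$Y^7\leq Cg(Cn)$. This will finish the proof, since allowing for the last step we
then have $b\leq 2n\cdot 2^{n+2}Y^2\leq Y^3$, which gives~\eqref{eq:b}.

In case (G4) put $Y=2^{4n}(2K+2)^{2n}$. If $C$ is large enough, then
$2Y\leq 2^{Cn/8}\leq 2^{m/8}$. By induction along each run, the proviso above is always
met and $y_s\leq Y$ for $s<r$. Also $Y^7\leq 4^{Cn}\leq g(Cn)$.

In case (G5), a run contains at most $j\deq\lfloor 1+2nk/m\rfloor$ power steps. After
$i$ of them, and before the last layer, we have $y_s\leq Y_i$, where $Y_0=2^{4n}$ and
$Y_{i+1}=2^{4n+Y_i}$. By induction $4Y_i\leq\exp_{i+1}(6n)$. So we can put
$Y=\exp_{j+1}(6n)$, and then $Y^7\leq\exp_{j+1}(42n)$. If $j=1$, this is at most
$Cg(Cn)$ for large $C$, because $2^{2^n}\lesssim g$. If $j\geq 2$, then
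$j+1\leq 6nk/m$. Let $A$ be a constant witnessing that $t_g(n)/n$ is almost
decreasing. For $C>\max\{6A,42\}$ we get
$$
t_g(Cn)\geq\frac{Cnk}{Am}>j+1,
$$
and therefore $g(Cn)>\exp_{j+1}(Cn)\geq Y^7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:signature} and Theorem~\ref{thm:formula}, for any nontrivial
$\W\subseteq\mathcal{K}$ the function $\lambda_\W$ is equivalent to the function
$\gamma$ of $\W^-$. Necessity now follows from Theorems~\ref{thm:narrow}
and~\ref{thm:wide} and Lemma~\ref{lem:invariant}. If $\W$ is generated by a class of
algebras, then $\W^-$ is generated by their $\{\ra,1\}$-reducts. So sufficiency
follows from Theorems~\ref{thm:slow} and~\ref{thm:fast}, on taking the generating
algebras in the signature of $\mathcal{K}$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\begin{example}
For $\V=\var{Hi}$, the number $a(n)$ counts the congruences of
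$\alg{F}_{\var{Hi}}(n)$. Its first values are $1,2,18$, so the first values of $s$
are $1,3,23$. Theorem~\ref{thm:formula} gives $|\alg{F}_{\var{Hi}}(2)|=14$ and
$|\alg{F}_{\var{Hi}}(3)|=3\cdot 2^{23}-3\cdot 2^3+2$, in agreement with~\cite{KS26}.
The linear variety, whose free spectrum is computed there, has growth type
$n\log n$.
\end{example}

\begin{example}
For each real $\alpha$ with $1<\alpha\leq 2$, the growth type $n^\alpha$ occurs in
$\var{Hi}$ and $\var{Ho}$, but not in $\var{Br}$ or $\var{Bo}$. The types
$n\log\log n$, $n^2/\log n$, $n^3$ and $2^{\sqrt{n}}$ occur in none of the four. The
types $\exp_k(n^\alpha)$, for $k\geq 1$ and real $\alpha\geq 1$, occur in all four, and
so do the types $\exp_{\lceil n^\alpha\rceil}(n)$ for $0<\alpha\leq 1$.
\end{example}

\begin{example}
Growth can oscillate. By \textup{(G4)}, any nondecreasing $g$ between $2^n$ and
$\exp_2(n)$ is realised, even if it meets both bounds infinitely often. By
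\textup{(G5)}, the same holds between $\exp_2(n)$ and $\exp_k(n)$ for every $k>2$. In
contrast, a nondecreasing $g$ incomparable with $\exp_2(n)$ under $\lesssim$ is never
realised.
\end{example}

Theorem~\ref{thm:main} classifies growth up to $\approx$, and does not address finer
asymptotics. Often, though, it determines the free spectrum itself up to a linear
change of the argument. Suppose that $g(C_0n)\geq 2g(n)$ for some $C_0$ and all large
$n$, as holds for the functions in the second example. Then $\lambda_\V\approx g$ is
equivalent to
$$
\exp_2\bigl(g(\lfloor n/C\rfloor)\bigr)\leq|\FV(n)|\leq\exp_2\bigl(g(Cn)\bigr)
$$
for some $C$ and all large $n$.

\begin{thebibliography}{99}

\bibitem{ABBM11} N.~Alon, J.~Balogh, B.~Bollob\'as, and R.~Morris.
The structure of almost all graphs in a hereditary property.
\emph{J. Combin. Theory Ser. B}, 101:85--110, 2011.

\bibitem{BBW01} J.~Balogh, B.~Bollob\'as, and D.~Weinreich.
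The penultimate rate of growth for graph properties.
\emph{European J. Combin.}, 22:277--289, 2001.

\bibitem{BZ21} J.~Bell and E.~Zelmanov.
On the growth of algebras, semigroups, and hereditary languages.
\emph{Invent. Math.}, 224:683--697, 2021.

\bibitem{BB06} J.~Berman and W.~J. Blok.
Algebras defined from ordered sets and the varieties they generate.
\emph{Order}, 23:65--88, 2006.

\bibitem{BT95} B.~Bollob\'as and A.~Thomason.
Projections of bodies and hereditary properties of hypergraphs.
\emph{Bull. London Math. Soc.}, 27:417--424, 1995.

\bibitem{BGP99} G.~Brightwell, D.~A. Grable, and H.~J. Pr\"omel.
Forbidden induced partial orders.
\emph{Discrete Math.}, 201:53--80, 1999.

\bibitem{CGFS86} F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer.
Some intersection theorems for ordered sets and graphs.
\emph{J. Combin. Theory Ser. A}, 43:23--37, 1986.

\bibitem{Die66} A.~Diego.
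\emph{Sur les alg\`ebres de Hilbert}. Gauthier-Villars, Paris, 1966.

\bibitem{GL92} F.~Guzm\'an and C.~Lynch.
Varieties of positive implicative BCK-algebras. Subdirectly irreducible and free
algebras. \emph{Math. Japon.}, 37:27--39, 1992.

\bibitem{Jon67} B.~J\'onsson.
Algebras whose congruence lattices are distributive.
\emph{Math. Scand.}, 21:110--121, 1967.

\bibitem{Koh81} P.~K\"ohler.
Brouwerian semilattices.
\emph{Trans. Amer. Math. Soc.}, 268:103--126, 1981.

\bibitem{KS26} T.~Kowalski and K.~S{\l}omczy\'nska.
A generic construction of free algebras in varieties of Hilbert algebras and
Brouwerian semilattices. arXiv:2607.18852, 2026.

\bibitem{KS26b} T.~Kowalski and K.~S{\l}omczy\'nska.
Rule extensions of the implication--negation fragment of intuitionistic logic.
arXiv:2611.05928, 2026.

\bibitem{Pru72} T.~Prucnal.
On the structural completeness of some pure implicational propositional calculi.
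\emph{Studia Logica}, 30:45--50, 1972.

\bibitem{RHJ12} G.~R. Renardel de Lavalette, L.~Hendriks, and D.~de Jongh.
Intuitionistic implication without disjunction.
\emph{J. Logic Comput.}, 22:375--404, 2012.

\bibitem{Sau72} N.~Sauer.
On the density of families of sets.
\emph{J. Combin. Theory Ser. A}, 13:145--147, 1972.

\bibitem{She72} S.~Shelah.
A combinatorial problem; stability and order for models and theories in infinitary
languages. \emph{Pacific J. Math.}, 41:247--261, 1972.

\bibitem{Urq74} A.~Urquhart.
Implicational formulas in intuitionistic logic.
\emph{J. Symbolic Logic}, 39:661--664, 1974.

\end{thebibliography}

\end{document}
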